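\documentclass[11pt,a4paper]{article}
\usepackage[left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,xspace}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\theoremstyle{plain}
\newtheorem{lem}[defi]{Lemma}
\newtheorem{thm}[defi]{Theorem}
\newtheorem{cor}[defi]{Corollary}

\newcommand{\Bool}{\{0,1\}}
\newcommand{\rst}[1]{\!\upharpoonright_{#1}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\cnf}{\mathrm{cnf}}
\newcommand{\tin}{\mathrm{in}}
\newcommand{\tout}{\mathrm{out}}
\newcommand{\topen}{\mathrm{open}}
\newcommand{\word}{\mathrm{word}}
\newcommand{\Run}{\mathrm{Run}}
\newcommand{\SPR}{\ensuremath{\mathrm{SPR}}\xspace}
\newcommand{\DSPR}{\ensuremath{\mathrm{DSPR}}\xspace}
\newcommand{\DSPRm}{\ensuremath{\mathrm{DSPR}^-}\xspace}
\newcommand{\DRATm}{\ensuremath{\mathrm{DRAT}^-}\xspace}
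\newcommand{\CSR}{\ensuremath{\mathrm{cost\text{-}SR}}\xspace}
\newcommand{\CSRp}{\ensuremath{\mathrm{cost\text{-}SR}^+}\xspace}
\newcommand{\CSPR}{\ensuremath{\mathrm{cost\text{-}SPR}}\xspace}
\newcommand{\STEP}[2]{\medskip\noindent\textbf{Step #1.} \textit{``#2''.}\ }

\title{Deletion versus new variables in\\ redundancy proofs for SAT and MaxSAT}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Redundancy proof systems have two optional features, clause deletion and new
variables. With deletion and without new variables, the usual systems for SAT
all coincide with \DRATm [Buss-Thapen'21, Chi'26], whose strength is not known.

We show that \DRATm polynomially simulates depth-2 Frege, that is,
$\mathrm{Res}(k)$ for all $k$ at once. This answers a question of
[Yolcu-Heule'23].

Our main theorem is that, on formulas of polylogarithmic width, \DRATm
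quasi-polynomially simulates dag-like OBDD proofs with conjunction, weakening
and reordering, and hence cutting planes with small coefficients. The simulation
uses a succinct data structure to keep the computation of an OBDD inside the
input variables. For constant $k$ the overhead is polynomial on sparse $k$-CNFs,
and on $k$-CNFs with linearly many disjoint clauses.

Finally, we show that in MaxSAT new variables cannot stand in for deletion. Even
with unlimited extension variables, the calculus \CSR of
[Bonacina \textit{et al.}'25] needs exponential size on instances that are easy
for MaxSAT resolution, and easy for \CSPR with deletion.
\end{abstract}

\section{Introduction}

This paper studies how much a redundancy proof system can do when it may delete
clauses but may not introduce variables. A redundancy rule adds a clause that
preserves satisfiability without being a logical consequence. Such rules range
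from blocked clauses (BC)~\cite{Kul} and RAT~\cite{JHB} to the rules SPR and PR
of Heule, Kiesl and Biere~\cite{HKB} and the rule SR of Buss and
Thapen~\cite{BT}. Bonacina, Bonet, Buss and Lauria~\cite{BBBL} carried them over
to MaxSAT. Their calculi leave out two features on purpose: new variables and
clause deletion.

For refutations the first feature is well understood, since it makes each of
these rules equivalent to extended resolution (ER). The second is not. With
deletion and no new variables the rules collapse to a single system,
\DRATm~\cite{KRH,BT,Chi}. Buss and Thapen ask whether it simulates
ER~\cite[Section~6]{BT}. Yolcu and Heule ask whether it simulates any subsystem
of Frege stronger than resolution~\cite[Question~1.8]{YH}.

We prove three simulations. Let $F$ be a CNF formula on $n$ variables.
\begin{itemize}
\item A depth-2 Frege refutation of $F$ can be turned into a \DRATm refutation
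in polynomial time (Theorem~\ref{thm:frege}). No assumption on $F$ is needed, so
the answer to the question of Yolcu and Heule is yes.
\item If $F$ has width $k$ and an OBDD refutation of size $S$, with conjunction,
weakening and reordering, then it has a \DRATm refutation of size
$(nS)^{O(k\log n)}$ (Theorem~\ref{thm:main}).
\item The last bound improves to $(nS)^{O(1)}$ if $k$ is constant and $F$ has
either $O(n)$ clauses or $\Omega(n)$ variable-disjoint clauses
(Theorem~\ref{thm:poly}).
\end{itemize}
OBDD proofs simulate cutting planes with polynomially bounded
coefficients~\cite{AKV}, and they can be exponentially shorter than unrestricted
cutting planes proofs~\cite{BIKS}.

The second result is the main one. The obvious way to express with clauses that
an OBDD rejects an assignment $x$ is to record its intermediate states, and this
takes many extra variables. A dense formula need not offer any obvious place for
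them. However, the states are determined by $x$, so together with $x$ they carry
only $n$ bits of information. We let the proof overwrite $x$ with an encoding of
the whole computation, from which each bit of $x$ can be recovered by reading
few bits. The input clauses remain expressible throughout, and an OBDD inference
becomes an in-place change of encoding.

For MaxSAT we separate the two features. We give instances on which the \CSR
calculus of~\cite{BBBL} needs exponential size even when it may use arbitrarily
many new variables, and so contains ER (Theorem~\ref{thm:maxsat}). The same
instances have linear size proofs with deletion and no new variables, and also
in MaxSAT resolution. This answers the second open problem of~\cite{BBBL} in the
negative, and gives a size lower bound of the kind asked for in the third, in
both cases for a stronger calculus than the one considered there.

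The closest earlier work is by Chi~\cite{Chi}. It shows that \DRATm simulates ER
with logarithmically many simultaneously live extension variables. On bounded
width formulas with $O(n)$ clauses it also frees linearly many variables, and
simulates tree-like or logarithmic space proofs whose lines are read by small
automata in one fixed order, such as decision diagrams of constant width. Two of
its ideas reappear here: branching on a few variables in order to borrow their
names (Lemma~\ref{lem:borrow}), and eliminating variables of low degree
(in Theorem~\ref{thm:poly}). Our simulations apply to dag-like proofs, with no
restriction on space, on the width of the diagrams or on their orders, and the
first two need no sparsity.

We also use ideas from elsewhere. Walking backwards through a proof along false
lines is standard, see~\cite{Pud}. Our encoding adapts the spill-over trees of
P\u{a}tra\c{s}cu~\cite{Pat}, see also~\cite{DPT}. Trees of intervals in which
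every content decodes to a word accepted by a branching program appear
in~\cite{KLMS}, and working in a memory that is already full is the theme of
catalytic computation~\cite{BCKLS}. The lower bound starts from the argument
of~\cite[Section~5]{BBBL}, which follows the set of optimal assignments along a
derivation to get a width lower bound.

We do not decide whether \DRATm simulates ER. Also, the MaxSAT lower bound
exploits the way \CSR certifies cost, and implies no lower bound for ER
refutations.

\paragraph*{Structure of the paper}
Section~\ref{sec:prelim} fixes the notation and the proof systems.
Section~\ref{sec:programs} introduces in-place programs, compiles them into
\DRATm, and uses them to simulate depth-2 Frege. Section~\ref{sec:obdd} proves
the two simulations of OBDD proofs. Section~\ref{sec:maxsat} proves the lower
bound for MaxSAT, and Section~\ref{sec:conclusions} lists open problems.

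\section{Preliminaries}
\label{sec:prelim}

Logarithms are in base $2$, and $[n]=\{1,\dots,n\}$.

\paragraph*{Clauses and assignments}
A \emph{clause} is a set of literals with no complementary pair, and $\bot$ is
the empty clause. A CNF formula $\Gamma$ is a set of $|\Gamma|$ clauses. It is a
$k$-CNF if each clause has at most $k$ literals, and it is \emph{over} $Y$ if
$\Var(\Gamma)\subseteq Y$. For a partial assignment $\alpha$, the restriction
$\Gamma\rst{\alpha}$ drops the satisfied clauses and the false literals. We
write $\ol C$ for the smallest assignment falsifying the clause $C$, and
$\ol\alpha$ for the largest clause falsified by $\alpha$. If $\Gamma$ has no
variable in $\dom(\alpha)$, we put
\[
(\alpha\to\Gamma)=\{\ol\alpha\lor D : D\in\Gamma\}.
\]
An unsatisfiable CNF on $n$ variables has a resolution refutation of length
$O(2^n)$, which we call the \emph{trivial} refutation.

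\paragraph*{Unit propagation}
We write $\Gamma\vdash_1 C$ if unit propagation refutes $\Gamma\rst{\ol C}$, and
$\Gamma\vdash_1\Delta$ if this holds for all $C\in\Delta$. It holds for
weakenings and resolvents of clauses of $\Gamma$. The relation is preserved by
enlarging $\Gamma$, and by restricting both sides by the same
assignment~\cite[Fact~1.3]{BT}.

\paragraph*{Redundancy with deletion}
A clause $C$ is \SPR with respect to $\Gamma$ if some assignment $\tau$ with
$\dom(\tau)=\Var(C)$, the \emph{witness}, satisfies $C$ and
\[
\Gamma\rst{\ol C}\ \vdash_1\ \Gamma\rst{\tau}.
\]
A \DSPR refutation of $F$ starts from the database $\Gamma=F$ and ends in a
database containing $\bot$. Each step deletes a clause, or adds a clause $C$
with $\Gamma\vdash_1 C$, or adds a clause that is \SPR with respect to $\Gamma$.
The \emph{length} is the number of steps. A \DSPRm refutation uses only
variables of $F$. We build all our refutations in \DSPRm, and the next result
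transfers them to the other systems.

\begin{thm}[\cite{BT}, building on \cite{KRH}]
\label{thm:BT}
The systems $\mathrm{DBC}^-$, \DRATm, \DSPRm and $\mathrm{DPR}^-$ polynomially
simulate each other.
\end{thm}

\paragraph*{Depth-2 Frege}
A \emph{term} is a nonempty consistent conjunction of literals. A line is a set
of terms, read as their disjunction. The axioms are the clauses of $F$ and the
lines $x\lor\ol x$. \emph{Weakening} infers $L'$ from $L$ if every term of $L$
contains a term of $L'$. The other two rules are
\[
\frac{A\lor T\qquad B\lor T'}{A\lor B\lor(T\land T')}
\qquad\text{and}\qquad
\frac{A\lor T\qquad B\lor\ol{l_1}\lor\dots\lor\ol{l_r}}{A\lor B}\,,
\]
where $T=l_1\land\dots\land l_r$. A refutation ends in the empty line, and its
size is the number of symbols. Bounding the terms to $k$ literals gives
$\mathrm{Res}(k)$~\cite{Kra}. Already $\mathrm{Res}(2)$ is exponentially
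stronger than resolution~\cite{SBI}.

\paragraph*{OBDD proofs}
An OBDD is a branching program that reads its variables in a fixed order, each
at most once on every path. A line of an \emph{OBDD refutation}~\cite{AKV,BIKS}
is an order of the variables together with an OBDD in that order. Its function
$f$ must be one of the following:
\begin{itemize}
\item a clause of $F$, or the constant $1$ (\emph{axiom});
\item $g\land g'$, for earlier lines $g,g'$ with the same order as $f$
(\emph{conjunction});
\item implied by an earlier line $g$ with the same order (\emph{weakening});
\item equal to an earlier line with any order (\emph{reordering}).
\end{itemize}
The last line is the constant $0$, and the size is the total number of nodes,
sinks included. Restricting every line by $\alpha$ gives a refutation of
$F\rst\alpha$ of no larger size.

\section{In-place programs}
\label{sec:programs}

We describe refutations as programs that run on a hypothetical satisfying
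assignment. The assignment is their whole memory, and they may overwrite it.

\begin{defi}[in-place program]
\label{def:program}
A \emph{program} over a set $Y$ of \emph{memory variables} is a finite sequence
of instructions. An instruction $v$ has a CNF $\Gamma_v$ over $Y$, its
\emph{invariant}, and a set $T_v\subseteq Y$, its \emph{window}. For each
assignment $a$ to $T_v$ it specifies one of two actions:
\begin{enumerate}
\item \emph{stop}, which is allowed if $\Gamma_v\rst{a}\vdash_1\bot$;
\item \emph{write} an assignment $a'$ to $T_v$ and \emph{jump} to a later
instruction $v'$, which is allowed if
$\Gamma_v\rst{a}\vdash_1\Gamma_{v'}\rst{a'}$.
\end{enumerate}
The program \emph{refutes} a CNF $F$ over $Y$ if $F\vdash_1\Gamma_{v_0}$, where
$v_0$ is the first instruction. Its \emph{size} is
$\sum_v(|\Gamma_v|+2^{|T_v|})$.
\end{defi}

To turn a program into a refutation we only need variables for the program
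counter.

\begin{lem}
\label{lem:compile}
Let $F$ be refuted by a program over $Y$ of size at most $2^t$, and let $Z$ be a
set of $t$ variables outside $Y$. Then $F$ has a \DSPR refutation of length
$O(|F|+2^t)$ that uses only variables in $Y\cup Z$.
\end{lem}

\begin{proof}
Give each instruction $v$ its own assignment $z_v$ to $Z$. First add the $t$
unit clauses that express $z_{v_0}$. Each is \SPR, because its variable does not
yet occur. Then add
\[
\Delta=\bigcup_v\,(z_v\to\Gamma_v)\ \cup\
\{\ol z : z\in\Bool^Z\text{ is not of the form }z_v\}.
\]
The clauses for $v_0$ follow from $F\vdash_1\Gamma_{v_0}$, and all others are
weakenings of the unit clauses. Delete every clause outside $\Delta$.

Now go through the instructions in order. For each $v$ and each assignment $a$
to $T_v$, add the clause $\ol{z_v\cup a}$. The database restricted by
$z_v\cup a$ contains $\Gamma_v\rst a$, so if the action is to stop, the clause
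follows by unit propagation. If the action is to write $a'$ and jump to $v'$,
use the witness $z_{v'}\cup a'$. It has the right domain, and it satisfies the
clause because $z_{v'}\ne z_v$. Since $v'$ comes after $v$, it also satisfies
all clauses added after $\Delta$. Hence the database restricted by the witness
is exactly $\Gamma_{v'}\rst{a'}$, and the \SPR condition holds by
Definition~\ref{def:program}.

Finally, resolve the clauses $\ol{z_v\cup a}$ to get $\ol{z_v}$ for each $v$,
and resolve the $2^t$ clauses $\ol z$ to get $\bot$.
\end{proof}

Next we find the counter among the input variables. An input clause forbids a
subcube, and we use that subcube as a workspace into which the other subcubes
are moved one at a time.

\begin{lem}
\label{lem:borrow}
Let $F$ be an unsatisfiable CNF with $m$ clauses, and let $s\ge2$. Suppose that
for every assignment $\alpha$ to at most $\log m+\lceil\log s\rceil$ variables,
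$F\rst\alpha$ is refuted by a program of size at most $s$ over
$\Var(F)\setminus\dom(\alpha)$. Then $F$ has a \DSPRm refutation of length
$O(ms(m+s))$.
\end{lem}

\begin{proof}
Since $F$ is unsatisfiable, $\sum_{C\in F}2^{-|C|}\ge1$. So some $C_0\in F$ has
at most $\log m$ literals, and we may assume $C_0\neq\bot$. Put
$\omega=\ol{C_0}$ and $t=\lceil\log s\rceil$. If $F$ has fewer than $|C_0|+t$
variables, take the trivial refutation. Otherwise choose a set $Z$ of $t$
variables of $F$ outside $C_0$, and let $U=Z\cup\Var(C_0)$. Let $\mathcal A$ be
the set of assignments to $U$ that do not extend $\omega$. Then
$|\mathcal A|\le 2ms$.

Add the clauses $\alpha\to F\rst\alpha$ for all $\alpha\in\mathcal A$. They are
weakenings of clauses of $F$. Delete all other clauses except $C_0$. We now
derive $\ol\alpha$ for each $\alpha\in\mathcal A$ in a separate round. Between
rounds the database is $\{C_0\}\cup\Theta$, where $\Theta$ consists of the
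clauses just added and the clauses $\ol\alpha$ derived so far. Every clause of
$\Theta$ contains some $\ol\alpha$ with $\alpha\in\mathcal A$, so $\omega$
satisfies $\Theta$.

Consider the round for $\alpha$. If $\bot\in F\rst\alpha$, then $\ol\alpha$ is
already in $\Theta$. Otherwise add the clauses $\omega\to F\rst\alpha$, which
are weakenings of $C_0$, and delete $C_0$. Let $\tau$ agree with $\omega$ on
$\Var(C_0)$ and with $\alpha$ on $Z$. The database restricted by $\tau$ is
$F\rst\alpha$, and the database restricted by $\alpha$ contains $F\rst\alpha$.
So $\ol\alpha$ is \SPR with witness $\tau$, and we add it to $\Theta$.

It remains to get $C_0$ back. Take the refutation of $F\rst\alpha$ given by
Lemma~\ref{lem:compile} with counter $Z$. It uses no variable of $C_0$. Replace
each of its clauses $D$ by $C_0\lor D$, and extend each witness by $\omega$. At
every step, our database restricted by $\omega$ is the database of that
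refutation, so every step is still valid. We obtain $C_0$, and delete the other
clauses outside $\Theta$. The round has $O(m+s)$ steps.

After all rounds, $C_0$ and the clauses $\ol\alpha$ form an unsatisfiable CNF
over $U$. We finish with its trivial refutation.
\end{proof}

\subsection{Simulation of depth-2 Frege}

\begin{thm}
\label{thm:frege}
\DRATm and $\mathrm{DBC}^-$ polynomially simulate depth-2 Frege.
\end{thm}

\begin{proof}
Given a refutation of $F$, we build a program that never changes the memory. The
negation $\neg L$ of a line $L$ is a CNF with one clause for each term. We
create one instruction for each line $L$, with invariant $F\cup\neg L$, and list
them in reverse order. The first invariant is $F$.

If $L$ is an axiom, then $F\cup\neg L\vdash_1\bot$ and the instruction stops. If
$L$ is inferred by weakening from $L_0$, then every clause of $\neg L_0$
contains a clause of $\neg L$, and the instruction jumps to $L_0$. In both cases
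the window is empty.

Suppose $L$ is inferred by a binary rule with left premise $A\lor T$, where
$T=l_1\land\dots\land l_r$. Call its instruction $w_0$, and insert instructions
$w_1,\dots,w_r$ after it, where $w_i$ has invariant
$F\cup\neg L\cup\{l_1,\dots,l_i\}$. Instruction $w_{i-1}$ reads the variable of
$l_i$. If $l_i$ is true it jumps to $w_i$. If $l_i$ is false it jumps to the
left premise, which is allowed because $\neg A\subseteq\neg L$ and the clause
$\neg T$ is satisfied. Instruction $w_r$ has an empty window and jumps to the
right premise. For the cut rule, the negation of that premise is contained in
the invariant of $w_r$. For the other rule, the only missing clause is
$\neg T'$, and it follows by unit propagation from $\neg(T\land T')$ and
$l_1,\dots,l_r$.

This program has polynomial size. As it never changes the memory, it yields a
program for any $F\rst\alpha$: restrict the invariants by $\alpha$, remove
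$\dom(\alpha)$ from the windows, and let $\alpha$ supply the missing values. Now
apply Lemma~\ref{lem:borrow} and Theorem~\ref{thm:BT}. All the constructions
take polynomial time.
\end{proof}

\section{Simulation of OBDD proofs and cutting planes}
\label{sec:obdd}

\begin{thm}
\label{thm:main}
If a $k$-CNF on $n\ge2$ variables has an OBDD refutation of size $S$, then it
has a \DRATm refutation of size $(nS)^{O(k\log n)}$.
\end{thm}

\begin{thm}
\label{thm:poly}
Fix $k$ and $d\ge1$. Let $F$ be a $k$-CNF on $n\geq2$ variables that has at most
$dn$ clauses, or has at least $n/d$ pairwise variable-disjoint clauses. If $F$
has an OBDD refutation of size $S$, then it has a \DRATm refutation of size
$(nS)^{O(1)}$.
\end{thm}

\begin{cor}
Both theorems hold for cutting planes refutations with $S$ lines and integer
coefficients of absolute value at most $W$, with $nSW$ in place of $nS$.
\end{cor}

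\begin{proof}
We argue as in~\cite{AKV}. Each inequality has an OBDD of size $O(n^2W)$ that
keeps the partial sum. Each inference has at most two premises and is sound over
$\Bool$, so it is a conjunction followed by a weakening.
\end{proof}

The two theorems share two lemmas. The first lets us verify invariants
semantically. A \emph{condition} is a Boolean function $g$ of the memory,
together with a set of variables, its \emph{scope}, that includes all those on
which $g$ depends. Let $\cnf(g)$ be the set of all clauses over the scope that
are implied by $g$. If the scope has size $w$, then $|\cnf(g)|\le3^w$. An
invariant given as a list of conditions is the union of these CNFs.

\begin{lem}
\label{lem:local}
Let $g,g'$ be conditions and $a,a'$ assignments to the same window.
\begin{enumerate}
\item If $g\rst a$ implies $g'\rst{a'}$, then
$\cnf(g)\rst a\vdash_1\cnf(g')\rst{a'}$.
\item If $g\rst a$ is identically false, then $\bot\in\cnf(g)\rst a$.
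\item If $g'\rst{a'}$ is identically true, then $\cnf(g')\rst{a'}$ is empty.
\end{enumerate}
\end{lem}

\begin{proof}
Let $D$ be a clause outside the window that is implied by $g\rst a$. Then $g$
implies $\ol a\lor D$, and hence also the subclause $E$ formed by its literals
over the scope of $g$. So $E\in\cnf(g)$ and $E\rst a\subseteq D$. Taking
$D=\bot$ gives the second item. Every clause of $\cnf(g')\rst{a'}$ is implied by
$g'\rst{a'}$. This gives the first item, and also the third, since clauses are
not tautologies.
\end{proof}

The second lemma is a normal form. An \emph{automaton} $A$ on $n$ variables
consists of an order of the variables, layers of states $Q_0,\dots,Q_n$ with
$|Q_0|=1$, and transition maps $Q_{i-1}\times\Bool\to Q_i$. It reads an
assignment $x$ in its order and ends in a state $A(x)\in Q_n$. Its \emph{width}
is $\max_i|Q_i|$.

\begin{defi}[scanning refutation]
\label{def:scan}
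A \emph{scanning refutation} of $F$ is a sequence of \emph{stages}. A stage $u$
has an automaton $A_u$ and a final state $q_u$, and we put
$X_u=\{x:A_u(x)=q_u\}$. The automaton of the first stage has width $1$. Every
stage $u$ is of one of two kinds.
\begin{enumerate}
\item It is \emph{terminal}: some clause $C_u\in F$ is false on all of $X_u$.
\item It has a \emph{next automaton} $A'_u$, whose order is that of $A_u$ up to
at most one swap of adjacent variables. For every $x\in X_u$ there is a later
stage with automaton $A'_u$ and final state $A'_u(x)$.
\end{enumerate}
\end{defi}

\begin{lem}
\label{lem:scan}
If $F$ has an OBDD refutation of size $S$ on $n\geq1$ variables, then it has a
scanning refutation with $O(n^2S)$ stages and automata of width at most $S^2$.
\end{lem}

\begin{proof}
For a function $f$ and an order $\pi$, let $A_{f,\pi}$ be the automaton whose
states in layer $i$ are the subfunctions of $f$ obtained by fixing the first $i$
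variables. Its width is at most the size of any OBDD for $f$ in the order $\pi$.
For each line $(f,\pi)$ with $f\not\equiv1$ create the stage $(A_{f,\pi},0)$,
and list these stages in reverse order. The first has $f\equiv0$, so its width
is $1$.

Axioms give terminal stages. If $f$ is a weakening of $g$, the next automaton is
$A_{g,\pi}$. If $f=g\land g'$, the next automaton is the product
$A_{g,\pi}\times A_{g',\pi}$. Right after the stage of $f$ we insert a stage for
each final state $(e,e')$ that the product reaches on $f^{-1}(0)$. The next
automaton of this new stage is $A_{g,\pi}$ if $e=0$, and $A_{g',\pi}$ otherwise.

For reordering we use a known hybrid argument, see for instance~\cite{BM}. Let
the premise have order $\sigma$. Starting from $\pi$, move the first variable of
$\sigma$ to the front by adjacent swaps, then the second variable of $\sigma$ to
the second place, and so on. This takes at most $n^2$ swaps, and we insert a
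stage $(A_{f,\pi'},0)$ for each intermediate order $\pi'$. Every prefix of
$\pi'$ is, as a set, the union of a prefix $P$ of $\sigma$ and a prefix $P'$ of
$\pi$. Fixing $P$ gives at most $S$ subfunctions. Each is a restriction of $f$
and so has an OBDD of size at most $S$ in the order $\pi$. Fixing
$P'\setminus P$ therefore gives at most $S$ subfunctions of each. Hence
$A_{f,\pi'}$ has width at most $S^2$.
\end{proof}

\subsection{Formulas of small width}

We now describe the encoding. Consider automata of width at most $\Lambda$ on
$n$ variables, and put
\[
B=\lceil\log(2n\Lambda)\rceil,\qquad
\ell=\lceil n/B\rceil,\qquad h=\lceil\log\ell\rceil.
\]
Split the positions $1,\dots,n$ into $\ell$ consecutive \emph{blocks}, all of
length $B$ except possibly the last. Fix a binary tree of height $h$ whose
leaves are the blocks, from left to right, and in which each inner node $v$ has
two children $v_0,v_1$. Every node covers an interval of positions.

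\begin{defi}[code]
A \emph{code} for an automaton $A$ gives each node $v$ a set $K_v$ of
\emph{tokens}. A token $s\in K_v$ has states $\tin(s)$ and $\tout(s)$, in the
layers of $A$ just before and just after the interval of $v$. We require the
following.
\begin{enumerate}
\item For a leaf $v$, the tokens are all pairs $s=(p,w)$ of a state before the
block and a word of the length of the block. Here $\tin(s)=p$, and $\tout(s)$ is
the state reached from $p$ on $w$.
\item For an inner node $v$, say that $(s_0,s_1)\in K_{v_0}\times K_{v_1}$
\emph{matches} if $\tout(s_0)=\tin(s_1)$. There is a map $\topen_v$ from
$K_v\times\Bool^B$ \emph{onto} the matching pairs, such that
$\topen_v(s,c)=(s_0,s_1)$ implies $\tin(s)=\tin(s_0)$ and
$\tout(s)=\tout(s_1)$.
\end{enumerate}
\end{defi}

\begin{lem}
\label{lem:code}
Every automaton of width at most $\Lambda$ has a code with
$|K_v|\le2^{B+1}\Lambda$ for all $v$.
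\end{lem}

\begin{proof}
We work from the leaves up. At an inner node $v$, sort the matching pairs into
classes according to $(\tin(s_0),\tout(s_1))$. Cut a class of size $N$ into
$\lceil N/2^B\rceil$ nonempty pieces of size at most $2^B$. The tokens of $v$
are the pieces, with the two states of their class, and $\topen_v(s,\cdot)$ is
any map from $\Bool^B$ onto the piece $s$.

Let $\kappa(v)$ be the largest number of tokens of $v$ that share a value of
$\tin$. For a leaf, $\kappa(v)\le2^B$. For an inner node, at most
$\kappa(v_0)\kappa(v_1)$ matching pairs share a value of $\tin(s_0)$, and they
form at most $\Lambda$ classes. With $\varepsilon=\Lambda/2^B\le1/(2n)$ we get
\[
\frac{\kappa(v)}{2^B}\ \le\
\frac{\kappa(v_0)}{2^B}\cdot\frac{\kappa(v_1)}{2^B}+\varepsilon .
\]
By induction $\kappa(v)/2^B\le(1+\varepsilon)^{i}$, where $i<n$ is the number of
inner nodes in the subtree of $v$. This is less than $2$, and
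$|K_v|\le\Lambda\kappa(v)$.
\end{proof}

For an automaton of width $1$ we use instead the \emph{plain code}. Here $K_v$
is the set of words of the length of the last block below $v$, and
$\topen_v(s,c)=(c,s)$. This is a code, because the last block below a left child
has length $B$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A $k$-CNF has at most $(2n+1)^k$ clauses, and the hypotheses are preserved by
restrictions. By Lemma~\ref{lem:borrow} and Theorem~\ref{thm:BT} it is enough to
do the following. Given a $k$-CNF $F$ over a set $Y$ of $n$ variables with an
OBDD refutation of size $S$, refute $F$ by a program over $Y$ of size
$(nS)^{O(k\log n)}$. (If a restriction leaves fewer than two variables, one
instruction reads them and stops.)

Take the scanning refutation of Lemma~\ref{lem:scan}, put $\Lambda=S^2$, and fix
a code for each of its automata. Arrange $Y$ in the order of the first stage.
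For an inner node $v$, the \emph{cell} of $v$ is the set of the $B$ memory
variables in the last block below $v_0$. Different nodes have disjoint cells.
The cells stay the same for the whole program.

For a token $s\in K_v$ and a memory content $y$ we define a word
$\word_v(s,y)$. At a leaf it is the word in $s$. At an inner node, let $c$ be
the content of the cell of $v$ and let $\topen_v(s,c)=(s_0,s_1)$. Then
$\word_v(s,y)$ is $\word_{v_0}(s_0,y)$ followed by $\word_{v_1}(s_1,y)$. Three
facts follow by induction on $v$, and they hold for \emph{every} $y$.
\begin{enumerate}
\item[(a)] On $\word_v(s,y)$ the automaton goes from $\tin(s)$ to $\tout(s)$.
\item[(b)] For fixed $s$, each letter of $\word_v(s,y)$ depends only on the at
most $h$ cells on the path from $v$ to the block of that letter.
\item[(c)] For the plain code, $\word_v(s,y)$ lists the blocks of $y$ below $v$,
with the last one replaced by $s$.
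\end{enumerate}

\STEP{1}{Configurations and what they decode to}
Let $u$ be a stage. If the orders of $A_u$ and $A'_u$ differ by a swap across
two blocks, these two blocks form one \emph{group}. Every other block is a group
by itself. The two orders place the same set of variables in each group.

A \emph{cut} is a set of nodes whose intervals partition the positions. A
\emph{configuration} $\rho$ consists of a stage $u$, a cut, and a token for each
node of the cut. A token is marked either \emph{old}, and belongs to the code of
$A_u$, or \emph{new}, and belongs to the code of $A'_u$. The new tokens cover an
initial segment of the groups. The first group after this segment is the
\emph{current} group. The configuration is \emph{resting} if its cut is just the
root, with an old token $s$ such that $\tout(s)=q_u$.

A configuration $\rho$ decodes a memory content $y$ to an assignment
$\delta_\rho(y)$ to $Y$. We read the words of the new tokens in the order of
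$A'_u$, and the words of the old tokens in the order of $A_u$. This gives every
variable exactly one value. By~(b), that value depends on at most $hB$ memory
variables. By~(a), if $\rho$ is resting then $\delta_\rho(y)\in X_u$ for
all~$y$.

\STEP{2}{One pass changes the encoding}
From a resting configuration of a non-terminal stage $u$ we make a \emph{pass},
always taking the first of the following moves that applies.
\begin{description}
\item[Finish.] The root carries a new token $s'$. Go to a later stage with
automaton $A'_u$ and final state $\tout(s')$, and mark $s'$ as old. This ends
the pass.
\item[Close.] Two siblings $v_0,v_1$ in the cut carry new tokens $s_0,s_1$.
Choose $(s,c)$ with $\topen_v(s,c)=(s_0,s_1)$ in the code of $A'_u$. Write $c$
in the cell of $v$, whatever it held, and replace the two tokens by the new
token $s$ at $v$.
\item[Open.] An inner node of the cut lies above a block of the current group.
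Let $v$ be the leftmost such node and $s$ its token, which is old. Read the
content $c$ of the cell of $v$, and replace $s$ by the two old tokens
$\topen_v(s,c)$.
\item[Convert.] The blocks of the current group are in the cut, so their tokens
give the values of the variables of the group. Run $A'_u$ on these values,
starting from $\tout$ of the last new token, or from the initial state if there
is none. Replace the old tokens of the group by the new leaf tokens that record
this run.
\end{description}
The window is the cell of $v$ for Close and Open, and is empty otherwise. Only
Close changes the memory. For consecutive new tokens, $\tout$ of the first
always equals $\tin$ of the second, so the pair $(s,c)$ in Close exists.

If a move leads from $\rho$ and memory $y$ to $\rho'$ and memory $y'$, then
\begin{equation}
\label{eq:same}
\delta_{\rho'}(y')=\delta_\rho(y).
\end{equation}
For Finish, Open and Convert this is immediate from the definitions. For Close,
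the node $v$ was above the cut, so no word of $\rho$ depends on its cell. After
the write, the word of $s$ is the word of $s_0$ followed by that of $s_1$.

\STEP{3}{The stage needed by Finish exists}
Consider any sequence of moves from a resting configuration $\rho$ of $u$ to a
configuration with a new root token $s'$, where the Open moves may have read
arbitrary values. Each cell is read by only one Open move, and this happens
before the cell is written. So some initial memory content $y$ produces exactly
this sequence. Let $x=\delta_\rho(y)$, so that $x\in X_u$. By~\eqref{eq:same}
the last configuration also decodes to $x$, and then~(a) gives
$A'_u(x)=\tout(s')$. Definition~\ref{def:scan} provides the stage.

\STEP{4}{The program and its invariants}
The first instruction has invariant $F$. It reads the last block of the memory,
and jumps to the resting configuration of the first stage whose token is the
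word read. By~(c), this configuration decodes the memory to itself. So this jump
also satisfies~\eqref{eq:same}, with the identity as the first decoder.

The other instructions are the configurations that can be reached in this way
and by further moves. We list them by stage and, within a stage, by the number
of moves made in the pass. This is well defined, since the sequence of cuts and
marks in a pass has no repetitions and does not depend on the values read. The
invariant of $\rho$ consists of the conditions
\begin{equation}
\label{eq:inv}
\text{``$\delta_\rho(y)$ satisfies $C$''}\qquad\text{for }C\in F,
\end{equation}
each with a scope of at most $khB$ variables. For the identity decoder, with
scopes $\Var(C)$, these conditions give $F$ itself. By~\eqref{eq:same} and
Lemma~\ref{lem:local}, every jump is allowed. In a resting configuration of a
terminal stage $u$, the condition for $C_u$ is identically false. So the
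invariant contains $\bot$, and the instruction stops.

\STEP{5}{Counting}
A pass opens and closes each inner node once and converts each group once, so it
has at most $3\ell$ moves. The size of the cut is one more than the number of
nodes strictly above it, and only Open increases it. When Open is applied, Close
does not apply, so every node above the cut covers an unconverted block. Such a
node also covers a block of the current group or of an earlier one, since that
is why it was opened. Its interval therefore meets the current group, and the
same is true of the node being opened. There are at most $2h$ such nodes. Hence
every cut has at most $2h+1$ nodes.

By Lemma~\ref{lem:code} there are at most
$O(n^2S)\cdot3\ell\cdot(2^{B+1}\Lambda)^{2h+1}$ instructions. Each has a window
of at most $B$ variables and an invariant of at most $|F|\cdot3^{khB}$ clauses.
As $B=O(\log(nS))$ and $h\le\lceil\log n\rceil$, the size is
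$(nS)^{O(k\log n)}$.
\end{proof}

\subsection{Formulas with room to spare}

When a constant fraction of the memory can be vacated, we store the states of
the automaton there and need no tree.

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
All constants may depend on $k$ and $d$. We may assume that $\bot\notin F$. We
may also assume that $\log(nS)\le\gamma n$ for a small constant $\gamma>0$,
since otherwise the trivial refutation has size $(nS)^{O(1)}$. For each
assignment $\alpha$ to at most $n/(4d)$ variables we refute $F'=F\rst\alpha$ by
a program of size $(nS)^{O(1)}$, with an exponent independent of $\gamma$. For
small $\gamma$, Lemma~\ref{lem:borrow} and Theorem~\ref{thm:BT} then finish the
proof. Invariants are lists of conditions, and an instruction stops whenever the
values it reads make one of its conditions identically false.

\STEP{1}{Vacate $\Omega(n)$ memory variables}
We reach an instruction whose invariant consists of the conditions
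``$\delta(y)$ satisfies $C$'' for $C\in F'$. Here each coordinate of the decoder
$\delta$ depends on $O(1)$ memory variables, and none depends on a certain set
$I$ of $\Omega(n)$ memory variables. We start with the identity decoder, and
each instruction vacates one variable.

Suppose $F$ has $n/d$ disjoint clauses. At least $n/(2d)$ of them are untouched
by $\alpha$, and from these we form $\Omega(n)$ disjoint bundles of $2^k$
clauses. Let $T$ be the set of variables of a bundle, and fix $x\in T$. The
fraction of assignments to $T$ that satisfy the bundle is at most
$(1-2^{-k})^{2^k}<1/2$. So they all lie in the image of some map
$e:\Bool^{T\setminus\{x\}}\to\Bool^T$. The instruction reads $T$. Unless it
stops, the values satisfy the bundle, and it writes a preimage under $e$. From
then on $\delta$ decodes $T$ through $e$, and $x\in I$. The decoded assignment
is unchanged, so the jump is allowed by Lemma~\ref{lem:local}.

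Suppose instead that $F$ has at most $dn$ clauses. At least $n/2$ variables
occur in at most $2kd$ clauses, and at least $n/4$ of these are not assigned by
$\alpha$. Choose greedily a set $I$ of $\Omega(n)$ of them, no two in a common
clause. The instruction for $x\in I$ reads all variables of the clauses of $F'$
that mention $x$, and does not change the memory. Unless it stops, these clauses
are true. From then on $\delta$ decodes $x$ as $1$ exactly when some clause of
$F'$ contains the literal $x$ and has all its other literals false. The clauses
that mention $x$ stay true with this value, and the other conditions do not
change. So the jump is allowed.

The conditions on $\delta$ are part of all later invariants, and from now on we
only change variables in $I$.

\STEP{2}{Store checkpoints}
Take the scanning refutation of $F'$ from Lemma~\ref{lem:scan}. Split the
positions into $\ell$ blocks of length $O(\log(nS))$, long enough for $I$ to
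hold $\ell$ disjoint \emph{slots} of $\lceil\log(2S^2)\rceil$ variables. Define
groups as in the previous proof. For each automaton $A$ and each $i\in[\ell]$,
fix a map from the contents of slot $i$ onto the states of $A$ after $i$ blocks.
Let $c_i^A(y)$ be the state named by slot $i$, and let $c_0^A$ be the initial
state. The condition $\Run_i(A)$ says that $A$ goes from $c^A_{i-1}$ to $c^A_i$
on the $i$th block of $\delta(y)$, taken in the order of $A$. Its scope has size
$O(\log(nS))$.

Stage $u$ begins at an instruction with the conditions $\Run_i(A_u)$ for all $i$
and $c_\ell^{A_u}=q_u$. For the first stage they are identically true, so Step~1
can jump there.

\STEP{3}{Replace the checkpoints from left to right}
Let $u$ be non-terminal, and write $A=A_u$ and $A'=A'_u$. We use instructions
$(u,j,p,p')$, where $j<\ell$ is $0$ or the last block of a group, and $p,p'$ are
the states of $A,A'$ after $j$ blocks of some common assignment. The conditions
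of this instruction are
\begin{itemize}
\item $\Run_i(A')$ for $i\le j$, and $c_j^{A'}=p'$;
\item $\Run_i(A)$ for $i>j$, with the constant $p$ in place of $c_j^A$, and
$c_\ell^A=q_u$.
\end{itemize}
For $j=0$ this is the instruction at which $u$ begins. Let the next group end at
block $j'$. The instruction reads the slots $j,\dots,j'$ that exist, and the
variables that determine $\delta(y)$ on the group. Unless it stops, it runs $A'$
from $p'$ through the group, and writes the states reached in slots
$j+1,\dots,j'$. Let $\hat p,\hat p'$ be the states of $A,A'$ after the group.

If $j'<\ell$ it jumps to $(u,j',\hat p,\hat p')$. If $j'=\ell$ then
$\hat p=q_u$, so $\hat p'=A'(x)$ for some $x\in X_u$. It then jumps to the
beginning of a later stage with automaton $A'$ and final state $\hat p'$. In
both cases, each new condition restricted by the values written is either
identically true, or equal to an old condition restricted by the values read. So
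Lemma~\ref{lem:local} applies.

\STEP{4}{Terminal stages}
At a terminal stage $u$, read the $O(1)$ variables that determine $\delta(y)$ on
$\Var(C_u)$. Unless the instruction stops, their values make $C_u$ true. Record
these values as further conditions, and make the pass of Step~3 with $A'=A_u$,
keeping only the reachable instructions. Now $p$ is always reached by an
assignment that agrees with the recorded values of $\Var(C_u)$. A full
assignment of this kind is not in $X_u$, so the last instruction of the pass
always stops.

There are $(nS)^{O(1)}$ instructions, each with $n^{O(1)}$ conditions. All
scopes and windows have size $O(\log(nS))$, so the program has size
$(nS)^{O(1)}$.
\end{proof}

\section{Lower bounds for MaxSAT with new variables}
\label{sec:maxsat}

We recall the setting of~\cite{BBBL}. An instance is a CNF $\Gamma$ in which
each soft clause $C$ appears as $C\lor b$, for its own \emph{blocking variable}
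$b$. The cost of a total assignment is its number of true blocking variables,
and $\cost(\Gamma)$ is the least cost of a satisfying assignment. A substitution
$\sigma$ maps variables to literals or constants, and $\tau\circ\sigma$ is the
assignment $x\mapsto\tau(\sigma(x))$. A clause $C$ is \CSR with respect to
$\Gamma$ if for some substitution $\sigma$
\begin{enumerate}
\item $\Gamma\rst{\ol C}\vdash_1(\Gamma\cup\{C\})\rst\sigma$, and
\item $\cost(\tau\circ\sigma)\le\cost(\tau)$ for every total
$\tau\supseteq\ol C$.
\end{enumerate}
It is \CSPR if $\sigma$ is an assignment to $\Var(C)$. By the first item, if
$\tau\supseteq\ol C$ satisfies $\Gamma$, then $\tau\circ\sigma$ satisfies
$\Gamma\cup\{C\}$. A derivation uses such a rule together with resolution, and
it proves $\cost(\Gamma)\ge c$ by deriving $c$ distinct blocking variables as
unit clauses. Deletion is sound for such lower bounds, since it cannot increase
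the cost.

Let \CSRp be the following stronger calculus. A step adds a logical consequence
of the database, or adds a \CSR clause, or deletes a clause that is not in the
input. Clauses and substitutions may use any new variables, which do not count
towards the cost. The clauses of an extension axiom are blocked on the new
variable~\cite{Kul}, so \CSRp contains ER.

\begin{thm}
\label{thm:maxsat}
For all large $r$ there is an instance $\Gamma_r$ of size polynomial in $r$ and
of cost $n=6r$ such that
\begin{enumerate}
\item MaxSAT resolution~\cite{BLM} proves $\cost(\Gamma_r)\ge n$ in $O(n)$
steps;
\item \CSPR with deletion and no new variables proves it in $O(|\Gamma_r|)$
steps;
\item every \CSRp proof of $\cost(\Gamma_r)\ge1$ has $\Omega(2^r/\log r)$ steps.
\end{enumerate}
\end{thm}

The instance has $2^r$ optimal assignments. On optimal assignments, the cost
condition allows little more than permuting the blocking variables, so we make
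sure that no permutation relates many of them. A \emph{template} $\varphi$
assigns a constant or a literal over $x_1,\dots,x_n$ to each index in a subset
of $[n]$ of size at least $n/2$. Given $G:\Bool^r\to\Bool^n$, a pair of
\emph{seeds} $(z,z')$ from $\Bool^r$ \emph{fits} $\varphi$ if, for all
$j\in\dom(\varphi)$, the bit $G(z')_j$ is the value of $\varphi(j)$ at $G(z)$.

\begin{lem}
\label{lem:G}
Let $r$ be large, $n=6r$ and $t=\lceil6\log(2n+3)\rceil+1$. There is an
injective $G:\Bool^r\to\Bool^n$, with a circuit of size polynomial in $r$, such
that
\begin{enumerate}
\item each coordinate of $G$ takes each value on at least $2^r/4$ seeds;
\item no template is fitted by $t$ pairs made of $2t$ distinct seeds.
\end{enumerate}
\end{lem}

\begin{proof}
Pad the seeds with zeros to view them as elements of the field of size $2^n$.
Let $G$ evaluate a random polynomial of degree less than $2t$. It has a circuit
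of polynomial size, and its values at any $2t$ distinct seeds are independent
and uniform. Injectivity fails with probability at most $2^{2r-n}$. By
Chebyshev's inequality, the first item fails with probability at most $4n/2^r$.
There are at most $(2n+3)^n$ templates, and $t$ given pairs of $2t$ distinct
seeds fit a given template with probability at most $2^{-tn/2}$. So the second
item fails with probability at most
\[
(2n+3)^n\cdot2^{2rt}\cdot2^{-3rt}\le2^{-r}.
\]
The three bounds sum to less than $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:maxsat}]
The hard clauses of $\Gamma_r$ are the usual gate clauses of a circuit computing
$x=G(z)$. The soft clauses are $x_i$ and $\ol{x_i}$ for $i\in[n]$, so $\Gamma_r$
contains $x_i\lor b_i$ and $\ol{x_i}\lor b'_i$. The cost is $n$. A satisfying
assignment has cost $n$ exactly when
\begin{equation}
\label{eq:opt}
b_i=\ol{x_i}\quad\text{and}\quad b'_i=x_i\qquad\text{for all }i\in[n].
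\end{equation}

MaxSAT resolution gets one empty clause from each pair $x_i,\ol{x_i}$ in $O(1)$
steps. For the second item, derive each $b_i\lor b'_i$ by resolution and delete
all other clauses. Then $b_i\lor\ol{b'_i}$ is \CSPR with the witness $b_i=1$,
$b'_i=0$, and one more resolution gives $b_i$.

For the third item, fix a \CSRp derivation, and consider total assignments to
all of its variables. Call a seed \emph{alive} if it extends to an assignment of
cost $n$ that satisfies the current database. Initially all seeds are alive.
Once a blocking variable is derived, \eqref{eq:opt} and Lemma~\ref{lem:G} show
that at least $2^r/4$ seeds are dead. Consequences and deletions kill no seed.
So it is enough to show that a \CSR step kills fewer than $2t$ seeds.

Let the step add $C$ with substitution $\sigma$, and let $K\ne\emptyset$ be the
set of seeds it kills. For $z\in K$, choose an assignment $\tau_z$ showing that
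$z$ was alive. Then $\tau_z\supseteq\ol C$. So $\tau_z\circ\sigma$ satisfies the
new database and has cost at most $n$. The database contains $\Gamma_r$, so this
cost is exactly $n$. The seed $z'$ of $\tau_z\circ\sigma$ is therefore alive
after the step, and $z'\notin K$. Let $J$ be the set of indices $i$ such that
$G(z)_i$ is not constant for $z\in K$.

If $|J|\le n/2$, then every pair of seeds from $K$ fits a single template, made
of the constants on $[n]\setminus J$. By Lemma~\ref{lem:G}, $|K|<2t$.

Suppose $|J|>n/2$. The function
$\lambda(\tau)=\cost(\tau\circ\sigma)-\cost(\tau)$ is affine in the values of
the variables. It is at most $0$ on all extensions of $\ol C$, and it is $0$ on
every $\tau_z$. Let $b$ be $b_i$ or $b'_i$ for some $i\in J$. By~\eqref{eq:opt},
$b$ takes both values among the $\tau_z$, so it does not occur in $C$. Its
coefficient in $\lambda$ must be $0$, since otherwise flipping $b$ in a suitable
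$\tau_z$ would make $\lambda$ positive. The term $-\cost(\tau)$ contributes $-1$
to this coefficient. Hence some blocking variable $b^*$ has $\sigma(b^*)=b$, and
\begin{equation}
\label{eq:star}
(\tau_z\circ\sigma)(b^*)=\tau_z(b)\qquad\text{for all }z\in K.
\end{equation}

The $2|J|>n$ variables $b^*$ are distinct, so they meet more than $n/2$ of the
pairs $\{b_j,b'_j\}$. For each such $j$, equations~\eqref{eq:opt}
and~\eqref{eq:star} express $G(z')_j$ as a fixed literal evaluated at $G(z)$. So
all the pairs $(z,z')$ with $z\in K$ fit one template. The same equations show
that $z'$ determines $G(z)_i$ for $i\in J$, and the other coordinates are
constant on $K$. Since $G$ is injective, so is the map $z\mapsto z'$. As no $z'$
lies in $K$, the $2|K|$ seeds in these pairs are distinct. By
Lemma~\ref{lem:G}, $|K|<t$.
\end{proof}

\section{Conclusions and open problems}
\label{sec:conclusions}

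Deletion lets a proof use the input variables as a rewritable memory. This is
enough to simulate depth-2 Frege on all formulas, and OBDD proofs and cutting
planes with small coefficients on narrow formulas. In the MaxSAT calculi
of~\cite{BBBL}, it can give an exponential saving that no number of new
variables provides. The following questions remain.
\begin{enumerate}
\item Does \DRATm simulate ER? By Theorem~\ref{thm:frege}, a separating family
must be hard for depth-2 Frege. By Theorem~\ref{thm:main}, a family of
polylogarithmic width that is exponentially hard for \DRATm must also be hard
for OBDD proofs with weakening and reordering.
\item Can the dependence on the width be removed from Theorem~\ref{thm:main}?
Can the factor $\log n$ in the exponent be removed for all formulas of constant
width?
\item Does \DRATm simulate Frege proofs of every constant depth, or cutting
planes with arbitrary coefficients?
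\item Does \CSPR with deletion and without new variables simulate MaxSAT
resolution on all instances?
\end{enumerate}

\end{document}
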